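\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ci}[1]{\textsuperscript{\cite{#1}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cone}{\mathcal{C}}
\newtheorem{result}{Result}
\begin{document}

\begin{center}
{\large Analysis of Irreversible Processes using the Complete Family of Entropy Functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The phase-field variational approach (PFVA) builds the fluxes of coupled irreversible processes from one entropy functional. The resulting second law is necessary for a change of state but not sufficient, and it fixes neither the coupling coefficients nor their symmetry. Here a necessary and sufficient law is derived for any number of conserved fields, with a state-dependent kinetic matrix which need not be symmetric. One state can be reached from another by transport, rearrangement and arbitrarily small external intervention if and only if no member of an explicit family of entropy functionals decreases. Otherwise, the least intervention required equals the largest normalized decrease. The family determines the diffusion matrix up to a scalar factor and an inversion, which gives exact expressions for the Soret and Seebeck coefficients. For linear processes, the largest conversion of free energy between two fields is found in closed form. For nonlinear processes, the largest volume fraction which can be driven a small fixed distance from equilibrium, starting from inhomogeneities of size $\delta$, decays with $\delta$ with the sharp exponent $1/\sin^2(\theta/2)$. Here $\theta$ is the largest argument of an eigenvalue of the diffusion matrix. Onsager's relations hold if and only if this exponent is infinite for every equilibrium buffer added to the medium.
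\end{abstract}

\section{Introduction}

Heat conduction, electrical conduction and diffusion are simple irreversible processes. When two of them occur in the same body, each can drive the other, as in thermoelectric (TE) effects and thermally driven mass transport (TDMT). Free energy stored in one field is then passed to another. The second law excludes all changes of an isolated body which lower its entropy, but it does not tell which of the remaining changes the material can perform. For example, a mixture with zero Soret coefficient is not separated by a temperature gradient, however much entropy is produced. A law which is both necessary and sufficient must therefore involve the kinetics.

Two lines of earlier work bear on this problem. The first constructs fluxes from a single entropy functional.\ci{Penrose} Zhou applied this phase-field variational approach (PFVA) to coupled processes.\ci{Zhou} With one mobility for each field, he obtained expressions for the Seebeck coefficient and the heat of transport. He also argued that Onsager's relations\ci{Onsager} follow from energy conservation, after a time reversal of one of two energy balances. However, coupling coefficients are not functions of equilibrium data in general,\ci{Wurger} and recent formulas of this kind need additional kinetic input.\ci{DiMuro} Moreover, a nonsymmetric kinetic matrix can conserve energy and produce entropy just as a symmetric one does. Known routes to reciprocity thus assume more, such as microscopic reversibility,\ci{Onsager} invariance of work under time reversal,\ci{Day} or a particular form of closure.\ci{Bothe}

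The second line replaces one entropy by many. Simple mixing is governed by the family of all convex functions,\ci{Strassen,Ruch} with a quantitative version due to Gozlan, Roberto, Samson and Tetali.\ci{Gozlan} Related complete descriptions exist for heat exchange between finitely many bodies\ci{Zylka} and for Markovian thermal processes.\ci{Lostaglio} None of these involves cross-diffusion. For coupled systems, convex functions compatible with the diffusion matrix are known to give Lyapunov functionals.\ci{Majda,Chen} Invariant regions\ci{Chueh} and the dissipativity of power functions\ci{Cialdea,Carbonaro} have also been characterized. These results restrict what can happen, but they do not show that everything they allow can be achieved.

In this paper, the entropy functional of PFVA is replaced by the family of all compatible functionals. The purpose is three-fold: first, to prove that this family is complete, so that it decides exactly which changes of state are possible; second, to recover the coupling coefficients from it; finally, to obtain sharp limits on the conversion of free energy, and from them a macroscopic statement equivalent to Onsager's relations. To my knowledge these results are new for coupled transport. Earlier ideas used in the derivations are credited where they enter. The complete law is derived in the second section. TE effects and TDMT are treated in the third, and conversion and reciprocity in the fourth. A summary follows.

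\section{The Complete Family of Entropy Functionals}

\subsection{States and Processes}

Consider an isotropic medium with $n$ conserved densities $u=(u_1,\dots,u_n)$, for example the energy density and the compositions. Local states are confined to a working range $U\subset\R^n$, which is compact and convex with nonempty interior. As in Sections 2--4 of Ref.~\cite{Zhou}, gradient terms in the entropy are left out. The entropy density $s(u)$ and the kinetic matrix $L(u)$ are smooth near $U$. The matrices $H_s=-D^2s$ and $L+L^T$ are positive definite, but $L$ is not assumed diagonal or symmetric. The fluxes are $\vec J_i=\sum_jL_{ij}\nabla(\partial s/\partial u_j)$, so that
\begin{equation}\label{pde}
u_t+\vec v\cdot\nabla u=\nabla\cdot[A(u)\nabla u],\qquad A=LH_s,
\end{equation}
where $\vec v$ is an optional stirring velocity. Since $\xi\cdot H_sA\xi>0$ for $\xi\ne0$, all eigenvalues of the diffusion matrix $A$ have positive real parts.

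The body may be cut into pieces and reassembled. Its \emph{state} is therefore a finite measure $\nu$ on $U$, where $\nu(E)$ is the volume of material whose local state lies in $E$. A \emph{process} is a finite sequence of steps of two kinds.

In a \emph{natural step}, a portion of the material evolves by Eqn~(\ref{pde}) while the rest is set aside. The portion fills a periodic cell, or a smooth bounded domain with no flux through the wall. The velocity is smooth, divergence-free and tangent to the wall. For $0<t\le\tau$ the solution is classical up to the wall, with values in the interior of $U$, and it attains its initial profile in $L^1$. If $\omega_t$ is the normalized distribution of its values, the step is $\nu+m\omega_0\to\nu+m\omega_\tau$. Any $\nu\ge0$ and $m>0$ are allowed, since length and time can be rescaled. Natural steps cost nothing.

In an \emph{intervention}, an external agent changes $\nu$ into any $\nu'$ of the same volume. The cost is the least amount $\int|u'-u|\,dv$ of conserved quantities which the agent must add or remove. By the Kantorovich--Rubinstein theorem,\ci{Villani} this equals
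\[
\|\nu'-\nu\|=\max\Big\{\int\varphi\,d(\nu'-\nu):\ \mathrm{Lip}\,\varphi\le1\Big\}.
\]

For states of equal volume, let $W(\nu_0,\nu_1)$ be the infimum of the total cost of processes from $\nu_0$ to $\nu_1$. The state $\nu_1$ is \emph{accessible} from $\nu_0$, written $\nu_0\prec\nu_1$, if $W(\nu_0,\nu_1)=0$. By definition, $W$ obeys the triangle inequality and, for $t>0$ and $\nu\geq0$,
\begin{equation}\label{props}
\begin{gathered}
W(\nu_0,\nu_1)\le\|\nu_1-\nu_0\|,\qquad W(t\nu_0,t\nu_1)=tW(\nu_0,\nu_1),\\
W(\nu_0+\nu,\nu_1+\nu)\le W(\nu_0,\nu_1).
\end{gathered}
\end{equation}

A Lipschitz function $h$ on $U$ is called \emph{admissible} if
\begin{equation}\label{adm}
\xi\cdot D^2h\,A(u)\,\xi\ge0\qquad\mbox{for every }\xi\in\R^n,
\end{equation}
in the sense of distributions in the interior of $U$. Each admissible $h$ defines a generalized entropy functional $\mathbf S_h(\nu)=-\int h\,d\nu$. Affine functions are admissible and give the conservation laws. The choice $h=-s$ gives the functional of PFVA.

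The algebra behind Eqn~(\ref{adm}) is that of the Lyapunov equation. For symmetric matrices $H$ and $M$,
\begin{equation}\label{lyap}
HA+A^TH=M\iff H=\int_0^\infty e^{-tA^T}Me^{-tA}\,dt .
\end{equation}
Hence the cone $\cone(A)=\{H=H^T:HA+A^TH\ge0\}$ consists of positive semidefinite matrices. Its dual cone is
\begin{equation}\label{dual}
\cone(A)^*=\{A\Sigma+\Sigma A^T:\Sigma\ge0\}.
\end{equation}
If $h$ is admissible, then $D^2h\,A+A^TD^2h$ is a nonnegative matrix-valued measure. The linear map $M\mapsto H$ in Eqn~(\ref{lyap}) preserves positivity and is smooth in $u$, so $D^2h$ is such a measure too. Thus $h$ is convex, and Eqn~(\ref{adm}) says that the density of $D^2h$ with respect to its trace lies in $\cone(A(u))$.

\subsection{Functionals which Never Decrease}

It is first shown that, for a Lipschitz function $h$, the functional $\mathbf S_h$ is nondecreasing in all natural steps if and only if $h$ is admissible.

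Let $h$ be admissible, and let $h_\epsilon=h*\rho_\epsilon$ be its standard mollification. Then $0\le D^2h_\epsilon\le C/\epsilon$ on each compact subset of the interior of $U$. Write
\begin{align*}
\xi\cdot D^2h_\epsilon(u)A(u)\xi={}&\int\rho_\epsilon(u-z)\,\xi\cdot D^2h(dz)A(z)\xi\\
&+\int\rho_\epsilon(u-z)\,\xi\cdot D^2h(dz)[A(u)-A(z)]\xi .
\end{align*}
The first integral is nonnegative. In the second, $\|A(u)-A(z)\|\le C\epsilon$. The Cauchy--Schwarz inequality for the nonnegative measure $\rho_\epsilon D^2h$ bounds it by $C\epsilon|\xi|(\xi\cdot D^2h_\epsilon\xi)^{1/2}(\tr D^2h_\epsilon)^{1/2}$. Therefore
\begin{equation}\label{moll}
\xi\cdot D^2h_\epsilon A\xi\ge-C\epsilon^{1/2}|\xi|\,(\xi\cdot D^2h_\epsilon\xi)^{1/2}.
\end{equation}
In a natural step, the normal derivative of $u$ vanishes at the wall because $A$ is invertible. Integration by parts gives
\begin{gather*}
\frac{d}{dt}\int h_\epsilon(u)\,dv=-\sum_k\int\partial_ku\cdot D^2h_\epsilon A\,\partial_ku\,dv,\\
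\sum_k\int\partial_ku\cdot D^2h_\epsilon\,\partial_ku\,dv=-\int Dh_\epsilon(u)\cdot\Delta u\,dv\le C .
\end{gather*}
The last bound is uniform in $\epsilon$ on each interval $[t_0,\tau]$ with $t_0>0$. By Eqn~(\ref{moll}), the time derivative is at most $C\epsilon^{1/2}$. Letting $\epsilon\to0$ and then $t_0\to0$ shows that $\int h(u)\,dv$ does not increase.

The same estimate gives an inequality needed in Section 4. Let $u(x)$, $0\le x\le1$, be a steady profile in the interior of $U$, with $A(u)u_x=j$ constant, $u(0)=a$ and $u(1)=b$. Then
\[
j\cdot[Dh_\epsilon(b)-Dh_\epsilon(a)]=\int_0^1u_x\cdot D^2h_\epsilon Au_x\,dx\ge-C\epsilon^{1/2},
\]
since $\int_0^1 u_x\cdot D^2h_\epsilon u_x\,dx$ is again bounded after integration by parts. The function $h_\epsilon$ lies above its tangent planes at $a$ and $b$. Letting $\epsilon\to0$ therefore gives
\begin{equation}\label{wire}
h(a)+h(b)\le h(a-tj)+h(b+tj)
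\end{equation}
for all $t\ge0$ such that $a-tj$ and $b+tj$ are interior points.

Conversely, let $h$ be Lipschitz, and suppose that $\mathbf S_h$ decreases in no natural step. The following existence theorem is used.\ci{Amann,Gallagher} If $A$ is smooth and its eigenvalues have positive real parts, then smooth periodic data give a solution of Eqn~(\ref{pde}), with $\vec v=0$, which is classical on some interval $[0,\tau]$. Take $u(x,0)=z+\epsilon\xi\cos x$, with $z$ an interior point and $\epsilon$ small. At $t=0$,
\[
u_t=-\epsilon\cos x\,A(u)\xi+\epsilon^2\sin^2x\,(\partial_\xi A)(u)\xi,\qquad\partial_\xi=\xi\cdot D .
\]
By the theorems of Rademacher and Fubini, for almost every $z$ the function $h$ is differentiable at $u(x,0)$ for almost every $x$. For such $z$, dominated convergence gives $\int Dh(u)\cdot u_t\,dx\le0$ at $t=0$. Multiply by a test function $\varphi(z)\ge0$, integrate over $z$, and change the variable from $z$ to $u$. Since $\varphi(z)=\varphi(u)-\epsilon\cos x\,\partial_\xi\varphi(u)+O(\epsilon^2)$, the average over $x$ yields
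\[
\frac{\epsilon^2}{2}\int Dh\cdot\partial_\xi(\varphi A\xi)\,du+O(\epsilon^3)\le0 .
\]
Division by $\epsilon^2$ and the limit $\epsilon\to0$ give Eqn~(\ref{adm}).

\subsection{Completeness}

The next step adapts the cancellation law of Lieb and Yngvason,\ci{Lieb} in which a small amount of material is reused many times. Suppose that $\nu_1-\nu_0=\nu_1'-\nu_0'=f$, and put $\nu^k=\nu_0+kf/N$ for $k=0,\dots,N$. These are nonnegative measures, and $\nu^k+\nu_1'/N=\nu^{k+1}+\nu_0'/N$. By Eqn~(\ref{props}),
\[
W(\nu^k+\nu_0'/N,\ \nu^{k+1}+\nu_0'/N)\le W(\nu_0',\nu_1')/N .
\]
Summation over $k$ gives $W(\nu_0+\nu_0'/N,\nu_1+\nu_0'/N)\le W(\nu_0',\nu_1')$. Multiply the two states on the left by the factor, at most one, which restores the volume of $\nu_0$. They are then within $O(1/N)$ of $\nu_0$ and $\nu_1$ in the norm $\|\cdot\|$. Letting $N\to\infty$ gives $W(\nu_0,\nu_1)\le W(\nu_0',\nu_1')$, and the reverse inequality follows by symmetry.

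Thus $W(\nu_0,\nu_1)=P(\nu_1-\nu_0)$, where $P$ is defined on the vector space of signed measures of zero total mass. By Eqn~(\ref{props}) and the triangle inequality, $P$ is sublinear and $0\le P(f)\le\|f\|$. The Hahn--Banach theorem can now be applied, as in the work of Feinberg and Lavine on the second law.\ci{Feinberg} It gives a linear functional $\Lambda\le P$ with $\Lambda(\nu_1-\nu_0)=W(\nu_0,\nu_1)$.

Fix $u_*\in U$ and put $h(u)=\Lambda(\delta_u-\delta_{u_*})$. Since $|\Lambda(f)|\le\|f\|$, this function has $\mathrm{Lip}\,h\le1$. Finitely supported measures are dense in the norm $\|\cdot\|$, so $\Lambda(f)=\int h\,df$ for all $f$. In a natural step $\nu\to\nu'$ one has $\int h\,d(\nu'-\nu)\le P(\nu'-\nu)=0$. Hence $h$ is admissible by Section 2.2.

On the other hand, let $h$ be any admissible function with $\mathrm{Lip}\,h\le1$. Then $\int h\,d\nu$ does not increase in a natural step, and it increases by at most the cost in an intervention. This proves the main result.

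\begin{result}\label{main}
For any two states of equal volume,
\begin{equation}\label{duality}
W(\nu_0,\nu_1)=\max\{\mathbf S_h(\nu_0)-\mathbf S_h(\nu_1):\ h\mbox{ admissible},\ \mathrm{Lip}\,h\le1\}.
\end{equation}
In particular, $\nu_0\prec\nu_1$ if and only if $\mathbf S_h(\nu_1)\ge\mathbf S_h(\nu_0)$ for every admissible $h$.
\end{result}

Physically, every obstruction to a change of state is the decrease of some generalized entropy, and its size is the amount of outside help needed. When $A$ is a multiple of the identity, all Lipschitz convex functions are admissible. The right side of Eqn~(\ref{duality}) is then the known dual formula for the convex order.\ci{Strassen,Gozlan}

Result~\ref{main} also solves optimization problems. For a state $\nu_0$ of unit volume and a continuous function $F$ on $U$,
\begin{equation}\label{opt}
\max_{\nu_0\prec\nu}\int F\,d\nu=\inf\Big\{\int h\,d\nu_0:\ h\mbox{ admissible},\ h\ge F\Big\}.
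\end{equation}
To see this, call the right side $Q(F)$. It is clearly an upper bound for the left side. It is sublinear and lies between $\min F$ and $\max F$. The Hahn--Banach theorem gives a linear functional below $Q$ which equals $Q$ at the chosen $F$. This functional is positive and maps $1$ to $1$, so it is a probability measure $\nu$. For admissible $h$ one has $\int h\,d\nu\le Q(h)\le\int h\,d\nu_0$, and hence $\nu_0\prec\nu$.

\subsection{Construction of Admissible Functions}

The applications need admissible functions with prescribed behaviour at one state. Fix an interior point $u_0$, and write $A_0=A(u_0)$ and $z=u-u_0$. Let $\theta\in[0,\pi/2)$ be the largest argument of an eigenvalue of $A_0$, and put
\begin{equation}\label{pstar}
p_*=\frac{1}{\sin^2(\theta/2)}\in(2,\infty].
\end{equation}
A positive $C^2$ function $g$ on $\R^n\setminus\{0\}$, homogeneous of degree $m$, is called \emph{strict} if $\xi\cdot D^2g(z)A_0\xi>0$ for all nonzero $z$ and $\xi$. The function $\frac12z\cdot H_s(u_0)z$ is strict of degree two.

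Let $2<m<p_*$. First suppose that $A_0$ is block diagonal, and acts on each block $z_i\in\R$ or $z_i\in\mathbb C$ as multiplication by $\lambda_i=|\lambda_i|e^{i\theta_i}$. If $\beta$ is the angle from $z_i$ to $\xi_i$, then
\begin{align*}
\xi_i\cdot D^2|z_i|^m\lambda_i\xi_i&=m|\lambda_i||z_i|^{m-2}|\xi_i|^2[\cos\theta_i+(m-2)\cos\beta\cos(\beta+\theta_i)]\\
&\ge m|\lambda_i||z_i|^{m-2}|\xi_i|^2[1-m\sin^2(\theta_i/2)] .
\end{align*}
This is the angle condition of $L^p$-dissipativity.\ci{Cialdea,Carbonaro} The corresponding form for $\sum_i|z_i|^m$ is thus nonnegative, and it vanishes only if $z_i=0$ or $\xi_i=0$ in every block. In that case $z\cdot\xi=0$, and the form for $|z|^m$ equals $m|z|^{m-2}\xi\cdot A_0\xi>0$. By compactness of the unit spheres, $\sum_i|z_i|^m+\epsilon|z|^m$ is strict for small $\epsilon>0$. A general $A_0$ is similar to matrices arbitrarily close to such a block diagonal matrix with the same eigenvalues. Strictness is an open condition, so strict functions of degree $m$ exist for every $A_0$.

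Now let $g$ be any strict function of degree $m\in[2,p_*)$. Describe it by the pair $(m,\gamma)$, where $\gamma$ is its restriction to the unit sphere. Strict pairs form an open set, which is convex and nonempty for each degree in $[2,m]$. A partition of unity in the degree therefore gives a smooth path $(m_\tau,\gamma_\tau)$ of strict pairs, equal to $g$ for $\tau\le0$ and to $\frac12z\cdot H_s(u_0)z$ for $\tau\ge1$. Put
\[
\tilde h(z)=\exp\Big(\int_0^{\ln|z|}m_{\epsilon\tau}\,d\tau\Big)\,\gamma_{\epsilon\ln|z|}(z/|z|).
\]
At each point, the Hessian of $\tilde h$ is a positive multiple of the Hessian of one function on the path, up to a uniform relative error $O(\epsilon)$. For small $\epsilon$ there is thus a $c_0>0$ with
\[
\xi\cdot D^2\tilde h\,A_0\xi\ge c_0\|D^2\tilde h\|\,|\xi|^2\qquad(z\neq0).
\]
This inequality is invariant under rescaling of $z$ and of $\tilde h$. For small $r$, it remains true with $A(u)$ in place of $A_0$, and $c_0/2$ in place of $c_0$, on $|z|\le2r$. Rescale so that $\tilde h=\frac12z\cdot H_s(u_0)z$ for $|z|\ge r$. In the shell $r\le|z|\le2r$, use a smooth cutoff to pass from $\tilde h$ to
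\[
s(u_0)+Ds(u_0)\cdot z-s(u).
\]
The two functions differ by $O(|z|^3)$, so the Hessian changes only by $O(r)$ in the shell. For small $r$, positivity and Eqn~(\ref{adm}) are preserved. The Hessian is bounded near $u_0$ because $m\ge2$, so it has no singular part there.

\begin{result}\label{glue}
Strict functions exist for every degree $2\le m<p_*$. For each of them there is an admissible function on $U$ which is positive for $u\ne u_0$ and equals a positive multiple of it near $u_0$.
\end{result}

\section{Thermoelectric Effects and Thermally Driven Mass Transport}

A central aim of PFVA is to obtain coupling coefficients from the entropy. In this section it is shown that one functional cannot determine them, and that the complete family determines them up to one choice of sign.

\subsection{The Diffusion Matrix}

Consider two media on the same working range, with diffusion matrices $A$ and $A'$, which have the same relation $\prec$. By Section 2.2 and Result~\ref{main}, they have the same admissible functions. If $HA_0+A_0^TH>0$, then $\frac12z\cdot Hz$ is strict, and Result~\ref{glue} shows that $H\in\cone(A'(u_0))$. Such $H$ are dense in $\cone(A_0)$. Exchanging the media gives $\cone(A(u))=\cone(A'(u))$ at every interior point.

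Matrices with equal cones were characterized by Loewy,\ci{Loewy} and a short proof is included here. By Eqn~(\ref{dual}), the extreme rays of $\cone(A)^*$ are spanned by the matrices $A\xi\xi^T+\xi\xi^TA^T$. For each $\xi\ne0$ there is therefore an $\eta$ such that
\[
(x\cdot A\xi)(x\cdot\xi)=(x\cdot A'\eta)(x\cdot\eta)\qquad\mbox{for all }x .
\]
Linear factors of a polynomial are unique, so either $\eta\parallel\xi$ and $A'\eta\parallel A\xi$, or $\eta\parallel A\xi$ and $A'\eta\parallel\xi$. Every $\xi$ is thus an eigenvector of $A^{-1}A'$ or of $A'A$. Since $\R^n$ is not a finite union of proper subspaces, one of these matrices is a multiple of the identity. The multiple is positive because the eigenvalues of $A$ and $A'$ have positive real parts.

Conversely, the substitution $\xi\to A^{-1}\xi$ shows that $\cone(A^{-1})=\cone(A)$. Equal cones give equal admissible functions, and so equal relations $\prec$.

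\begin{result}\label{rigid}
Two media have the same accessible changes of state if and only if, at every interior point of $U$, either $A'=\alpha A$ or $A'=\alpha A^{-1}$ for some $\alpha>0$.
\end{result}

\subsection{The Soret and Seebeck Coefficients}

Let the two fields be the energy density $e$ and a composition or carrier density $c$. Then $Ds=(1/T,-\mu/T)$, where $\mu(T,c)$ is the chemical potential. It is convenient to use components along $(T,c)$. With $Y=\partial(e,c)/\partial(T,c)$, replace $A$ by $Y^{-1}AY$ and $H$ by $Y^THY$, which preserves the definition of the cone. The flux of $c$ is then $\vec J_c=-A_{21}\nabla T-A_{22}\nabla c$, where $A_{22}=L_{22}\mu_c/T>0$ and
\begin{equation}\label{ratio}
X\equiv\frac{A_{21}}{A_{22}}=\frac1{\mu_c}\Big[T\frac{\partial(\mu/T)}{\partial T}+\frac{L_{21}}{TL_{22}}\Big].
\end{equation}
Subscripts on $\mu$ denote partial derivatives. For a given entropy, $L_{21}/L_{22}$ takes all real values as $L$ ranges over symmetric positive definite matrices. Hence no formula for $X$ in terms of $s$ alone holds for all media. The use of one mobility per field selects $L_{21}=0$.

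The cone contains the missing information. For $2\times2$ matrices, the symmetric part of $HA$ has determinant $\det H\det A-\frac14[(HA)_{12}-(HA)_{21}]^2$. If $H\ge0$ and $H\neq0$, this symmetric part cannot be negative semidefinite, by Eqn~(\ref{lyap}). Therefore
\begin{equation}\label{cone2}
\begin{gathered}
\cone(A)=\{H\ge0:\ |k_1H_{11}+k_2H_{12}+k_3H_{22}|\le2\sqrt{\det H}\},\\
(k_1,k_2,k_3)=\frac{(A_{12},\,A_{22}-A_{11},\,-A_{21})}{\sqrt{\det A}} .
\end{gathered}
\end{equation}
Scaling of $A$ leaves the $k_i$ unchanged, and inversion reverses their signs. They can thus be read from the cone up to a common sign. When $A_{11}\neq A_{22}$, this sign is fixed by knowing which of the two diffusivities is larger. Since $(\tr A)^2/\det A=4+k_2^2-4k_1k_3$, one finds
\begin{equation}\label{X}
X=\frac{-2k_3}{k_2+\sqrt{4+k_2^2-4k_1k_3}} .
\end{equation}

For TDMT, the mass flux is $-D[\nabla c+c(1-c)S_T\nabla T]$. For TE effects, consider screened carriers of charge $q$, so that the electrochemical potential is a local function $\mu(T,c)$. Their current is proportional to $\nabla\mu/q+S_e\nabla T$. Using $\mu_T=-(\partial s/\partial c)_T$, the Soret coefficient, the heat of transport and the Seebeck coefficient are
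\begin{equation}\label{coeff}
S_T=\frac{X}{c(1-c)},\qquad Q^*=k_BT^2S_T,\qquad S_e=\frac1q\Big[\Big(\frac{\partial s}{\partial c}\Big)_T+\mu_cX\Big].
\end{equation}
The first term of $S_e$ is the Kelvin formula,\ci{Peterson} which uses equilibrium data only. The second is its exact correction, expressed by Eqn~(\ref{X}) through the shape of the cone of entropy functionals.

\section{Conversion of Free Energies}

The rate of energy conversion between coupled fields was identified in Ref.~\cite{Zhou}. With Result~\ref{main}, one can find the largest conversion over all processes. Linear processes are treated first, then nonlinear ones, and finally Onsager's relations.

\subsection{Linear Irreversible Processes}

Let $A$ be constant, and let $\nu_0\prec\nu_1$ have unit volume and covariance matrices $\Gamma_0$ and $\Gamma_1$. Affine functions show that the means are equal. Quadratic functions show that $\tr H(\Gamma_0-\Gamma_1)\ge0$ for all $H\in\cone(A)$. By Eqn~(\ref{dual}),
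\begin{equation}\label{cov}
\Gamma_0-\Gamma_1=A\Sigma+\Sigma A^T\qquad\mbox{with }\Sigma\ge0 .
\end{equation}

This condition is also sufficient for ellipsoidal states. Let $w$ be uniform in the ball $|w|^2\le n+2$, so that it has unit covariance. Let $\nu_i$ be the distribution of $\bar u+\Gamma_i^{1/2}w$, with support in the interior of $U$. Adding a small multiple of the identity to both matrices, and removing it in the end, one may assume that they are positive definite. Put $\Gamma_t=(1-t)\Gamma_0+t\Gamma_1$. Comparison of support functions shows that the intermediate ellipsoids lie in the convex hull of the first and the last. Mollification preserves Eqn~(\ref{adm}) when $A$ is constant. For a mollified admissible $h$, integration by parts in $w$ gives
\[
\frac d{dt}\big\langle h(\bar u+\Gamma_t^{1/2}w)\big\rangle=-\frac14\big\langle(n+2-|w|^2)\,\tr[D^2h\,(A\Sigma+\Sigma A^T)]\big\rangle\le0 .
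\]
Hence $\nu_0\prec\nu_1$ by Result~\ref{main}.

Now take two fields. Let the first have initial variance $V$, and let the second be initially uniform. Define
\begin{equation}\label{gain}
G=\frac{2|A_{21}|}{\tr A+2\sqrt{\det A}} .
\end{equation}
If $A_{21}\ne0$, put $\ell=\big(G,\ G(A_{22}-A_{11})/(2A_{21})\big)^T$ and $H=e_2e_2^T+\ell\ell^T$, where $e_1,e_2$ are the unit vectors. Then $H_{11}=\det H=G^2$, and
\[
|k_1H_{11}+k_2H_{12}+k_3H_{22}|=\frac{1}{\sqrt{\det A}}\Big|A_{21}-\frac{G^2[(\tr A)^2-4\det A]}{4A_{21}}\Big|=2G .
\]
So $H\in\cone(A)$ by Eqn~(\ref{cone2}). If $A_{21}=0$, the same is true of $H=e_2e_2^T$. In both cases
\[
(\Gamma_1)_{22}\le\tr H\Gamma_1\le\tr H\Gamma_0=G^2V .
\]

To attain this bound, put $t=(\det A)^{-1/2}$, $\eta=(I+tA)^{-1}(I-tA)e_1$ and $\xi=e_1+\eta$. Then $e_1-\eta=tA\xi$. Hence $\Gamma_0=Ve_1e_1^T$ and $\Gamma_1=V\eta\eta^T$ satisfy Eqn~(\ref{cov}) with $\Sigma=\frac12tV\xi\xi^T$. Moreover, $|\eta_2|=2t|A_{21}|/\det(I+tA)=G$.

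\begin{result}\label{linear}
In a linear medium with two fields, let the second field be initially uniform. In every accessible state, its standard deviation is at most $G$ times the initial standard deviation of the first field. Equality is attained for small ellipsoidal states.
\end{result}

For TDMT with thermal diffusivity $D_{th}$ and negligible Dufour effect, this gives the sharp relation
\begin{equation}\label{tdmt}
\Delta c\le\frac{2D\,c(1-c)|S_T|}{(\sqrt{D_{th}}+\sqrt D)^2}\,\Delta T
\end{equation}
between the final compositional and the initial thermal standard deviations. It measures how much order TDMT can create in an isolated mixture, whatever the stirring.

Suppose next that $H_s=\mathrm{diag}(H_1,H_2)$, so that the fields carry separate free energies proportional to $H_1\Gamma_{11}$ and $H_2\Gamma_{22}$. The largest fractions which can be converted in the two directions are
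\begin{equation}\label{eta}
\eta_{1\to2}=\frac{4H_1H_2L_{21}^2}{(\tr A+2\sqrt{\det A})^2},\qquad
\eta_{2\to1}=\frac{4H_1H_2L_{12}^2}{(\tr A+2\sqrt{\det A})^2}.
\end{equation}
They are equal if and only if $L_{12}=\pm L_{21}$, which is the Onsager--Casimir relation. This gives an exact form to the link between conversion and reciprocity proposed in Ref.~\cite{Zhou}. The same ratio is known for steady linear converters.\ci{Benenti} Here it holds for the optimum over all processes of an isolated body.

\subsection{Nonlinear Irreversible Processes}

Return to any number of fields and a state-dependent $A$. Consider all states $\nu_0$ of unit volume supported in $|u-u_0|\le\delta$. Let $\Phi(\delta,R)$ be the supremum of the volume with $|u-u_0|\ge R$ in the states accessible from them. It measures how well small inhomogeneities can be concentrated. The ordinary second law gives only $\Phi=O(\delta^2)$. It is shown below that the true exponent is $p_*$ of Eqn~(\ref{pstar}).

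For the upper bound, let $2\le m<p_*$ and take $h$ from Result~\ref{glue}. This function is $O(\delta^m)$ on the support of $\nu_0$, and it has a positive lower bound on $|u-u_0|\ge R$. Hence $\Phi=O(\delta^m)$.

For the lower bound, let $\theta>0$ and $p>p_*$. Choose an eigenvalue $\lambda=|\lambda|e^{i\theta}$ of $A_0$. Let $\Pi$ be the real spectral projection for $\lambda$ and $\bar\lambda$. Call a pair of distinct points $a,b\in U$ \emph{oriented} if $|\Pi(b-a)|\ge\frac12|b-a|$. The key claim is the following.

\medskip\noindent
\emph{There is a $\rho>0$ with this property. For every admissible $h>0$ and every oriented pair $a,b$ within distance $\rho$ of $u_0$, there is an oriented pair $a',b'$ such that}
\begin{equation}\label{step}
|b'-a'|\ge2|b-a|,\qquad\frac{h(a')+h(b')}{|b'-a'|^p}\le\frac{h(a)+h(b)}{|b-a|^p}.
\end{equation}

Suppose that the claim fails for functions $h_k$ and oriented pairs $a_k,b_k\to u_0$. Put $r_k=|b_k-a_k|$ and
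\[
g_k(z)=\frac{h_k(a_k+r_kz)}{h_k(a_k)+h_k(b_k)},
\]
with $g_k=\infty$ where $a_k+r_kz\notin U$. Every sequence of convex functions $\R^n\to[0,\infty]$ has a subsequence which epi-converges to a convex function $g:\R^n\to[0,\infty]$.\ci{Rockafellar} This means that $g(z)\le\liminf g_k(z_k)$ whenever $z_k\to z$, and that each $z$ has a recovery sequence $z_k\to z$ with $g_k(z_k)\to g(z)$. Passing to a further subsequence, $(b_k-a_k)/r_k\to d$. Then $g(0)\le1$, $g(d)\le1$ and $\Pi d\ne0$.

First, the limit satisfies
\begin{equation}\label{two}
g(x)+g(y)\le g\big(x-tA_0(y-x)\big)+g\big(y+tA_0(y-x)\big)
\end{equation}
for all $x,y\in\R^n$ and $t\ge0$. To prove this, call the two points on the right $\tilde x$ and $\tilde y$, and take recovery sequences $\tilde x_k$ and $\tilde y_k$. For $j\in\R^n$, solve $A(a_k+r_kz)z'=j$ on $[0,1]$ with $z(0)=\tilde x_k+tj$. The map $j\mapsto z(1)+tj-\tilde y_k$ converges locally uniformly to
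\[
j\mapsto\tilde x-\tilde y+(A_0^{-1}+2tI)j ,
\]
an affine bijection which vanishes at $j=A_0(y-x)$. By Brouwer's theorem, the approximating maps have zeros $j_k\to A_0(y-x)$. The corresponding steady profiles have end points $x_k\to x$ and $y_k\to y$. Eqn~(\ref{wire}) gives $g_k(x_k)+g_k(y_k)\le g_k(\tilde x_k)+g_k(\tilde y_k)$, and Eqn~(\ref{two}) follows.

Second, let $Z$ be the span of the differences of points where $g$ is finite. Any two such points can serve as $\tilde x,\tilde y$ in Eqn~(\ref{two}) with $t=1$. Then $g(x)$ and $g(y)$ are finite, and $y-x=(I+2A_0)^{-1}(\tilde y-\tilde x)$. So $Z$ is invariant under $(I+2A_0)^{-1}$, and hence under $A_0$ and $\Pi$. Since $\Pi d\ne0$, the subspace $\Pi Z\subset Z$ contains a plane $E$, identified with $\mathbb C$, on which $A_0$ acts as multiplication by $\lambda$. Choose $z_0$ in the relative interior of $\{g<\infty\}$, and put
\[
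\bar g(r)=\frac1{2\pi}\int_0^{2\pi}g(z_0+re^{i\phi})\,d\phi .
\]
This function is convex, nondecreasing for $r\geq0$, and finite for small $r$.

Third, the growth of $\bar g$ is estimated. Let $\zeta=\exp(i\epsilon e^{-i\theta/2})$, so that $|\zeta|=e^{\epsilon\sin(\theta/2)}>1$. Apply Eqn~(\ref{two}) with $x=z_0+re^{i\phi}$ and $y=z_0+r\zeta e^{i\phi}$, and average over $\phi$. The result is
\begin{equation}\label{radial}
\bar g(r)+\bar g(r|\zeta|)\le\bar g\big(r[1+\kappa_1t+o(t)]\big)+\bar g\big(r[|\zeta|-\kappa_2t+o(t)]\big),
\end{equation}
where the $o(t)$ terms do not depend on $r$, and
\begin{align*}
\kappa_1&=-\mathrm{Re}\,\lambda(\zeta-1)=|\lambda|\,[\epsilon\sin(\theta/2)+\tfrac12\epsilon^2+O(\epsilon^3)],\\
\kappa_2&=-|\zeta|\,\mathrm{Re}\,\lambda(1-\zeta^{-1})=|\zeta||\lambda|\,[\epsilon\sin(\theta/2)-\tfrac12\epsilon^2+O(\epsilon^3)] .
\end{align*}
Thus $\kappa_1/\kappa_2=|\zeta|^{p_*-1+O(\epsilon)}$. Choose $p'\in(p_*,p)$, and fix $\epsilon$ so small that $\kappa_1,\kappa_2>0$ and $\kappa_1/\kappa_2\le|\zeta|^{p'-1}$.

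For a small fixed $t$, both radii on the right of Eqn~(\ref{radial}) are at most $\vartheta r|\zeta|$, with $\vartheta<1$. Hence $\bar g(r)\le2\bar g(\vartheta r)$ for all $r$, and $\bar g$ is finite everywhere. Letting $t\to0$ now gives
\[
\bar g'(r|\zeta|)\le|\zeta|^{p'-1}\bar g'(r)
\]
for all but countably many $r$. Since $\bar g'$ is nondecreasing, iteration yields $\bar g(r)\le Cr^{p'}$ for $r\ge1$.

Finally, each circle of radius $r$ in $E$ contains a point $w$ with $g(z_0+w)+g(z_0-w)\le2\bar g(r)$. For large $r$ this sum is less than $|2w|^p$, and $|2w|>2$, in the Euclidean norm of $\R^n$. Take recovery sequences $z_k^\pm\to z_0\pm w$. Since $\Pi w=w$, the pairs $a_k+r_kz_k^\pm$ are oriented and satisfy Eqn~(\ref{step}) for large $k$. This contradiction proves the claim.

Decrease $\rho$ so that the ball of radius $\rho$ about $u_0$ lies in the interior of $U$. Choose a continuous $F$ with $0\le F\le1$, equal to $0$ for $|u-u_0|\le\rho/2$ and to $1$ for $|u-u_0|\ge\rho$. Let $\nu_0$ give volume $\frac12$ to each of the points $u_0\pm\delta w_0$, where $w_0$ is a unit vector with $\Pi w_0=w_0$.

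Let $h\ge F$ be admissible. After adding an arbitrarily small constant, $h$ is positive. Apply Eqn~(\ref{step}) repeatedly, starting from the two points of $\nu_0$. The distance at least doubles each time, so after finitely many steps one point has $|u-u_0|\ge\rho$, and there $h\ge1$. It follows that
\[
\int h\,d\nu_0\ge\frac12\Big(\frac{2\delta}{\diam U}\Big)^p .
\]
By Eqn~(\ref{opt}), the same quantity is a lower bound for $\Phi(\delta,\rho/2)$.

\begin{result}\label{exponent}
For every $m<p_*$ and $R>0$, one has $\Phi(\delta,R)=O(\delta^m)$ as $\delta\to0$. For every $p>p_*$, there are $R>0$ and $c_0>0$ such that $\Phi(\delta,R)\ge c_0\delta^p$ for all small $\delta$.
\end{result}

Physically, a complex eigenvalue rotates the exchanged quantities away from the difference which drives the exchange. A suitable cascade uses this rotation to push part of the material outwards at every scale. The value two, given by the ordinary second law, is approached only as $\theta\to\pi/2$.

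\subsection{Onsager's Relations}

It is well known that a symmetric $L$ gives $A$ a real spectrum.\ci{Kirkaldy} The converse fails for a single medium, because $A$ also contains $H_s$. To separate the two factors, disperse in the medium a \emph{buffer}. This is an ideal phase which stores the conserved quantities in local equilibrium with the medium but does not transport them. At given values of $Ds$, it adds a positive definite matrix to the susceptibility $H_s^{-1}$, and it changes $L$ at most by a positive factor. Arbitrary buffer susceptibilities are allowed. Up to a factor, the diffusion matrix at the reference state is then $LH$, with $H$ an arbitrary symmetric positive definite matrix.

Write $L=L_++L_-$ for the symmetric and antisymmetric parts at this state, and put $\kappa=\|L_+^{-1/2}L_-L_+^{-1/2}\|$. If $LHv=\lambda v$ and $w=Hv$, then $w^*Lw=\lambda\,v^*Hv$. Since $|w^*L_-w|\le\kappa\,w^*L_+w$, it follows that $\tan\theta\le\kappa$. Equality holds for $H=L_+^{-1}$, because $LH$ is then similar to $I+L_+^{-1/2}L_-L_+^{-1/2}$, which has the eigenvalues $1\pm i\kappa$. Result~\ref{exponent} now gives the following criterion.

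\begin{result}\label{onsager}
The kinetic matrix is symmetric at a given state if and only if, for every buffer and every $R>0$, the fraction $\Phi(\delta,R)$ at that state decays faster than every power of $\delta$. If it is not symmetric, the smallest exponent over all buffers is
\begin{equation}\label{pmin}
\min p_*=\frac{2}{1-(1+\kappa^2)^{-1/2}} .
\end{equation}
\end{result}

The matrix with $L_{11}=L_{22}=1$ and $L_{12}=-L_{21}=\kappa$ satisfies the conservation laws and the second law for every $\kappa$. Reciprocity therefore cannot be deduced from these laws, and an additional postulate is unavoidable. Result~\ref{onsager} supplies one which is exactly equivalent to it: small inhomogeneities cannot be concentrated with a power-law yield. This postulate refers neither to fluctuations nor to time reversal. It characterizes the symmetric form of the relations, which applies to energy and particle numbers in the absence of a magnetic field.

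\section{Summary}

The single entropy functional of PFVA has been extended to the family $\mathbf S_h=-\int h\,d\nu$, where $h$ ranges over the Lipschitz functions with $\xi\cdot D^2h\,A(u)\xi\ge0$. For any number of fields and a state-dependent kinetic matrix, this family is complete:
\[
W(\nu_0,\nu_1)=\max_{\mathrm{Lip}\,h\le1}\,[\mathbf S_h(\nu_0)-\mathbf S_h(\nu_1)] .
\]
It determines the diffusion matrix up to a scalar factor and an inversion. For TDMT and TE effects, the coefficients obtained from it are
\[
S_T=\frac{X}{c(1-c)},\qquad Q^*=k_BT^2S_T,\qquad S_e=\frac1q\Big[\Big(\frac{\partial s}{\partial c}\Big)_T+\mu_cX\Big],
\]
with $X$ given by Eqn~(\ref{X}). The sharp gain for linear conversion and the sharp exponent for nonlinear concentration are
\[
G=\frac{2|A_{21}|}{\tr A+2\sqrt{\det A}},\qquad p_*=\frac1{\sin^2(\theta/2)} .
\]
Onsager's relations are equivalent to $p_*=\infty$ for every buffer.

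Accessibility has been understood as a limit in which the total intervention tends to zero, with no bound on the time or on the number of steps. The proof of sufficiency does not construct an optimal process. Gradient entropies, elastic fields and flux-dependent entropies, which appear in the last sections of Ref.~\cite{Zhou}, are not covered.

\end{document}
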